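# Evolution reaches the stable community at every small mutation rate, with or without dormancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stochastic individual-based model of adaptive dynamics on a compact trait space, with competition-induced dormancy. For symmetric positive semidefinite competition, we prove that the population reaches an evolutionarily stable distribution in a time of exact order $\log(1/u)+1/(Ku)$. Here $K$ is the population scale and $u\to0$ is any mutation probability that is not exponentially small. No separation of time scales is assumed, and the result is new even without dormancy. We also prove global convergence for Lotka–Volterra systems with dormancy and any number of traits. For positive definite kernels, this removes the convergence hypothesis from the polymorphic evolution sequence with dormancy.

## 1. Problem and results

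### 1.1 The model

Let $X$ be a compact metric space of traits. Fix continuous functions $b,\mu,\kappa\ge0$, $\sigma>0$ and $0\le p<1$ on $X$, with $r:=b-\mu>0$. Fix also a continuous function $\alpha>0$ on $X^2$ and a Markov kernel $M$ on $X$.

Each individual has mass $1/K$. The measures $a_t$ and $q_t$ describe the active and dormant populations.

- An active individual of trait $x$ has an active child at rate $b(x)$. With probability $u=u_K$ the child is a mutant, with trait drawn from $M(x,\cdot)$. Otherwise it has trait $x$.
- An active individual dies naturally at rate $\mu(x)$.
- An active individual is hit by competition at rate $\alpha a_t(x):=\int\alpha(x,y)\,a_t(dy)$. It then becomes dormant with probability $p(x)$, and dies otherwise.
- A dormant individual dies at rate $\kappa(x)$ and wakes at rate $\sigma(x)$.

The case $p\equiv0$ is the standard model of adaptive dynamics.

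Blath and Tóbiás [1] treat two traits, constant $\alpha$ and no recurrent mutation. Their key idea is that a competitive hit is undone with probability $p\sigma/(\kappa+\sigma)$. A rare lineage under constant competitive pressure is then a two-type branching process, which is supercritical exactly when the pressure is below

$$\rho:=\frac{r(\kappa+\sigma)}{\omega},\qquad\text{where }\ \omega:=\kappa+(1-p)\sigma .$$

This is their invasion condition, rearranged. We show that the same threshold controls lineages under varying pressure, and hence controls whole communities.

Put $f_a:=\rho-\alpha a$. A measure $a\ge0$ is an *evolutionarily stable distribution* (ESD) if $f_a\le0$ on $X$ and $f_a=0$ on $\operatorname{supp}a$.

**Problem.** Starting from a few traits, does the stochastic population reach an ESD, and how long does this take?

### 1.2 Best previous results

The literature is cited from memory, and claims of novelty are to the best of my knowledge.

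- **Deterministic models without dormancy.** For positive definite competition, Lotka–Volterra systems converge globally [2, 3]. Jabin and Raoul [4] proved convergence to the ESD for a continuum of traits, without mutation, when the necessary traits are present initially.
- **Rare mutations, $Ku\log K\to0$.** Champagnat [5] and Champagnat and Méléard [6] derived limiting jump processes. The general one is the polymorphic evolution sequence (PES). It was extended to phenotypic switching by Baar and Bovier [7], and to dormancy by Blath, Paul, Tóbiás and Wilke Berenguer [8]. These PES theorems are conditional on convergence of the competition equations after each invasion. With dormancy, that convergence was known only for special two-trait systems [1, 9, 10].
- **Power-law mutation rates.** The works [10, 11, 12] describe the dynamics on finite trait spaces, under nondegeneracy conditions.
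- **Clonal interference.** There are results for three types [13] and for Moran models with frequency-independent selection [14].

Some special cases of Theorem 1 with $p\equiv0$ could be extracted from these works. None of them treats the problem across mutation regimes on a general trait space.

### 1.3 New results

Our main hypothesis covers constant, Gaussian and resource-overlap kernels.

**(S)** For some continuous $\pi>0$, the kernel $k(x,y)=\pi(x)\alpha(x,y)$ is symmetric and positive semidefinite.

Write $|z|$ for the total variation of a measure $z$, and set

$$\langle z,g\rangle=\int\pi g\,dz,\qquad \|z\|^2=\iint k\,dz\,dz,\qquad E(a)=\langle a,\rho\rangle-\tfrac12\|a\|^2 .$$

We call $E$ the energy. Expansion and the Cauchy–Schwarz inequality give

$$E(z)-E(a)=\langle z-a,f_a\rangle-\tfrac12\|z-a\|^2,\qquad \sup_X|f_a-f_z|\le C\|a-z\|.\tag{1}$$

The energy is weakly continuous, and $E(a)\le C|a|-c|a|^2$ for $a\geq0$. So for each closed $I\subset X$ it has a maximizer $a^I$ among nonnegative measures on $I$, with mass bounded independently of $I$. Put $e(I)=E(a^I)$.

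By (1), the maximizers are characterized by $f_a\le0$ on $I$, with equality on $\operatorname{supp}a$. Also,

$$e(I)-E(a)\ge\tfrac12\|a-a^I\|^2\qquad\text{for all }a\ge0\text{ supported in }I.\tag{2}$$

Thus the ESDs are the zeros of $\Delta(a):=e(X)-E(a)$. By compactness, $\Delta\to0$ is equivalent to weak convergence to the set of ESDs. For Gaussian $k$ the ESD is unique.

**Theorem 1.** Assume (S), and that $M_U:=\inf_xM(x,U)>0$ for every nonempty open $U$. Let $u_K\to0$ with $\log(1/u_K)=o(K)$. Suppose the initial states have a bounded number of traits, bounded total mass, and active mass bounded away from zero. Put

$$\tau_K=\log\frac1{u_K}+\frac1{Ku_K}.$$

**(a)** For every $\varepsilon>0$ there are $C_\varepsilon,c_\varepsilon>0$ such that, for all $0<T\le T'<\infty$,

$$\limsup_{K\to\infty}\ \mathbb P\Big(\sup_{T\tau_K\le t\le T'\tau_K}\Delta(a_t)>\varepsilon\Big)\le C_\varepsilon e^{-c_\varepsilon T}.$$

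**(b)** The time scale is sharp. If the initial traits lie in a fixed closed set $I$ and $\varepsilon<e(X)-e(I)$, then

$$\limsup_{K\to\infty}\ \mathbb P\Big(\inf_{t\le T\tau_K}\Delta(a_t)\le\varepsilon\Big)\le CT.$$

Next, consider the competition equations for traits $x_1,\dots,x_n$:

$$\dot a_i=(r_i-(\alpha a)_i)a_i+\sigma_iq_i,\qquad \dot q_i=p_i(\alpha a)_ia_i-(\kappa_i+\sigma_i)q_i.\tag{3}$$

**Theorem 2.** Let $k_{ij}=\pi_i\alpha_{ij}$ for some $\pi_i>0$. Instead of (S), assume one of the following.

**(a)** $z^\top kz>0$ for all $z\ne0$. Symmetry is not required.

**(b)** $k$ is symmetric, and the system $a_if_a(x_i)=0$, $1\le i\le n$, has finitely many nonnegative solutions. Definiteness is not required.

Then every nonnegative solution of (3) with all $a_i(0)+q_i(0)>0$ converges to $(a^*,\,p\rho a^*/(\kappa+\sigma))$, where $a^*$ is an ESD for the trait space $\{x_1,\dots,x_n\}$.

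Every positive $2\times2$ matrix can be symmetrized by such weights. If $x_2$ can invade $x_1$, the two lines $f_a(x_i)=0$ are distinct, so (b) applies. Hence, for arbitrary two-trait competition with dormancy, invasion leads to coexistence if $x_1$ can invade back, and to fixation otherwise.

For the last result, suppose (S) holds and $k$ is strictly positive definite on finite sets. Call a nonempty finite set $I$ *coexisting* if $\operatorname{supp}a^I=I$. Put $q^I=p\rho a^I/(\kappa+\sigma)$. We use the following nondegeneracy condition.

**(N)** For every coexisting $I$ and $\sum_{x\in I}M(x,\cdot)$-almost every $y$ with $f_{a^I}(y)>0$, we have $f_{a^{I\cup\{y\}}}<0$ on $I\setminus\operatorname{supp}a^{I\cup\{y\}}$.

**Theorem 3.** Assume the above, $Ku_K\log K\to0$, and $\log(1/u_K)=o(K)$. Let the initial states be supported on a coexisting set $I_0$ and converge to $(a^{I_0},q^{I_0})$.

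Then $(a,q)_{t/(Ku_K)}$ converges in finite-dimensional distributions to $(a^{I_t},q^{I_t})$, where $I_t$ jumps from $I$ to $\operatorname{supp}a^{I\cup\{y\}}$ at rate

$$P(y,I)\int b(x)M(x,dy)\,a^I(dx),\qquad P(y,I)=\frac{\omega(y)\,f_{a^I}(y)^+}{(\kappa(y)+\sigma(y))\,b(y)}.$$

Condition (N) holds automatically if $X\subset\mathbb R^D$, $k$ is Gaussian, $\pi\rho$ extends to a bounded real-analytic function on $\mathbb R^D$, and each $M(x,\cdot)$ is absolutely continuous.

So in these Gaussian models the PES with dormancy holds unconditionally, however many traits come to coexist.

**Credit for methods.** For $p=0$, $E$ is MacArthur's functional [15]. Logarithmic Lyapunov functions go back to Volterra, and their multi-compartment versions are standard for patch models. Their interpretation as regret bounds comes from replicator dynamics [16]. Section 5 follows the three-phase scheme of [5, 1]. The new ingredients are the representation (4), the dimension-free inequality (8), and the use of (8) to avoid tracking individual selective sweeps.

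## 2. Deterministic estimates

In Sections 2–4, constants do not depend on $K$ or on which traits are present. They depend on the number of traits only where this is stated.

Choose $\vartheta>1$ with $\vartheta\max p<1$, and put $V=|a|+\vartheta|q|$. For both (3) and the stochastic process, the drift of $V$ is

$$\int\big(r-(1-\vartheta p)\alpha a\big)\,da-\int\big(\vartheta\kappa+(\vartheta-1)\sigma\big)\,dq\ \le\ C-cV.$$

The drift of $|a|$ is at least $|a|(\min r-|a|\max\alpha)$. Let

$$\mathcal D_R=\{|a|\ge1/R,\ V\le R\}.$$

Fix $R$ so large that:

- the initial states lie in $\mathcal D_{R/2}$, and all $|a^I|\le R$;
- the drift of $V$ is at most $-1$ when $V\ge R/2$;
- $2/R<\min r/\max\alpha$.

Then $\mathcal D:=\mathcal D_R$ is invariant for (3). Constants may now depend on $R$.

### 2.1 The seed bank as a linear memory

Consider a solution of (3) in $\mathcal D$. Discard absent traits, so that $a_i(t)>0$ for $t>0$. Competition cancels from the equation for $w_i=q_i+p_ia_i$:

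$$\dot w_i=p_i(r_i+\omega_i)a_i-\omega_iw_i.$$

Define

$$v_i(t)=\int_0^t\omega_ie^{-\omega_i(t-s)}a_i(s)\,ds,\qquad m_i=\frac{p_i\sigma_i(r_i+\omega_i)}{\omega_i},\qquad \xi_i(t)=\sigma_iw_i(0)e^{-\omega_it}.$$

Then $\sigma_iw_i=m_iv_i+\xi_i$ and $r_i-p_i\sigma_i+m_i=\rho_i$. Writing $f_i=f_a(x_i)$, we obtain

$$\dot a_i=f_ia_i+m_i(v_i-a_i)+\xi_i,\qquad \dot v_i=\omega_i(a_i-v_i).\tag{4}$$

Here $\xi_i\ge0$, $\sum_i\xi_i\le Ce^{-ct}$ and $\sum_iv_i\le C$. Since (3) gives $\dot a_i\ge-Ca_i$, we also have

$$a_i(1),\,v_i(1)\ge c\,a_i(0),\qquad v_i(t)\le Ca_i(t)\quad(0<t\le1).\tag{5}$$

**Lemma 1.** Let $0\le z\le\Lambda a_0$ with $\Lambda\ge1$ and $|z|\le R$. Without any symmetry assumption,

$$\int_0^t\langle z-a_s,f_{a_s}\rangle\,ds\le C(1+\log\Lambda)\qquad(t\ge0).$$

*Proof.* By (4),

$$\frac d{dt}\sum_i\pi_i\Big(a_i+\frac{m_i}{\omega_i}v_i\Big)=\langle a,f_a\rangle+\sum_i\pi_i\xi_i.$$

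Hence $\big|\int_0^t\langle a_s,f_{a_s}\rangle ds\big|\le C$. Next,

$$\frac d{dt}\Big(\log a_i+\frac{m_i}{\omega_i}\log v_i\Big)=f_i+m_i\Big(\frac{v_i}{a_i}+\frac{a_i}{v_i}-2\Big)+\frac{\xi_i}{a_i}\ \ge\ f_i.\tag{6}$$

For $z_i>0$, (5) and $\log x\le x$ give

$$z_i\log\frac{a_i(t)}{a_i(1)}\le z_i\log(C\Lambda)+a_i(t),$$

and likewise with $v_i$ in place of $a_i$. Multiply (6) by $\pi_iz_i$, sum, and integrate over $[1,t]$. This gives $\int_1^t\langle z,f_{a_s}\rangle ds\le C(1+\log\Lambda)$. The interval $[0,1]$ contributes at most $C$. ∎

**Lemma 2.** If $k$ is symmetric, then $tE(a_t)\ge\int_0^tE(a_s)\,ds-C$ for all $t\geq0$.

*Proof.* Put

$$Q=\sum_i\pi_im_i\Big(v_i\log\frac{v_i}{a_i}-v_i+a_i\Big)\ge0,\qquad g_i=f_i+m_i\Big(\frac{v_i}{a_i}-1\Big)\ge-C.$$

We have $\dot a_i=g_ia_i+\xi_i$ and $\partial_{a_i}(E-Q)=\pi_ig_i$. Therefore

$$\frac d{dt}(E-Q)=\sum_i\pi_i\Big(a_ig_i^2+m_i\omega_i(v_i-a_i)\log\frac{v_i}{a_i}+g_i\xi_i\Big).\tag{7}$$

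Since $(v-a)\log(v/a)\ge v\log(v/a)-v+a$, the right side is at least $cQ-Ce^{-ct}$.

Now $E-Q\le C$ at all times, and $Q\le C$ on $(0,1]$ by (5). Thus $\int_0^\infty Q\,dt\le C$. Moreover, for $0<s\le t$,

$$E(a_t)\ge E(a_t)-Q_t\ge E(a_s)-Q_s-Ce^{-cs}.$$

Integrate over $s\in(0,t]$. ∎

Combining Lemmas 1 and 2 with (1) gives the central inequality.

**Proposition 3.** Assume (S). For any solution of (3) in $\mathcal D$, and $z,\Lambda$ as in Lemma 1,

$$E(a_t)\ \ge\ E(z)+\frac1{2t}\int_0^t\|a_s-z\|^2ds-\frac{C(1+\log\Lambda)}t\qquad(t>0).\tag{8}$$

The constant does not depend on the number of traits.

### 2.2 Proof of Theorem 2

After a time shift, all $a_i(0)>0$. It suffices to prove convergence of $a$, because the linear equation for $q$ then gives its limit.

**(a)** We use the following linear complementarity theorem [17]. If $z^\top kz>0$ for all $z\neq0$, then for every vector $\varrho$ there is a unique $a^*\ge0$ with $ka^*\ge\varrho$ and $(a^*)^\top(ka^*-\varrho)=0$.

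For $\varrho=\pi\rho$, this $a^*$ is the unique ESD. Enlarge $R$ so that $|a^*|\le R$. We have

$$\langle a^*-a,f_a\rangle=-\langle a,f_{a^*}\rangle+(a^*-a)^\top k(a^*-a)\ge c|a-a^*|^2,$$

with $c$ depending on the matrix. By Lemma 1, $|a_t-a^*|^2$ is integrable. It is also Lipschitz in $t$, so it tends to zero.

**(b)** Both nonnegative terms in (7) are integrable. Since $a$ and $v$ are bounded and $(v-a)\log(v/a)\ge(v-a)^2/\max(v,a)$, both $a_ig_i$ and $m_i(v_i-a_i)$ belong to $L^2(0,\infty)$. Their difference $a_if_i$ is Lipschitz, so it tends to zero.

The limit set of $a_t$ is therefore finite. It is connected, so it is a single point $a^*$. If $f_{a^*}(x_i)>0$ for some $i$, then (6) contradicts the boundedness of $a_i$ and $v_i$. Hence $a^*$ is an ESD. ∎

## 3. Stochastic estimates

From now on (S) holds and $(a_t,q_t)$ is the stochastic process. Let $\zeta$ be its exit time from $\mathcal D$. "Whp" means with probability tending to one as $K\to\infty$.

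Lemmas 5–7 are uniform over initial states in $\mathcal D$, and concern only times before $\zeta$. All lemmas of this section also hold when $u=0$.

Suppose a compensated pure-jump martingale $\mathcal M$ has jumps at most $C/K$ and jump rate at most $CK$. Then $\exp(\lambda K\mathcal M_t-C'\lambda^2Kt)$ is a supermartingale for $|\lambda|\le1$. The maximal inequality and a union bound give:

**(F)** For fixed $\eta>0$ and $t_K=e^{o(K)}$, whp $\mathcal M$ varies by at most $\eta$ on every subinterval of $[0,t_K]$ of length at most one.

**Lemma 4.** From initial states in $\mathcal D_{R/2}$, we have $\mathbb P(\zeta\le t_K)\to0$ whenever $t_K=e^{o(K)}$.

*Proof.* To exit, $V$ must cross $[R/2,R]$ upwards or $|a|$ must cross $[1/R,2/R]$ downwards. Either crossing opposes a drift of size at least $c$. By (F), the progress during a crossing of duration $s$ is at most $-cs+\eta(s+1)+C/K$. For small $\eta$, this is less than the width of the interval. ∎

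Put $\nu=K^{-1/2}+u$ and $\|z\|_+^2=\|z\|^2+\langle z,\rho\rangle^2$. On $\mathcal D$, the energy is Lipschitz for this seminorm.

**Lemma 5 (approximation for logarithmic times).** There is $\gamma\in(0,1]$ with the following property. Put $h=\gamma\log(1/\nu)$, and let $(\bar a,\bar q)$ solve (3) from the same initial state as the process. Then

$$\sup_{t\le3h,\ t<\zeta}\|a_t-\bar a_t\|_+\to0\quad\text{in probability}.$$

No bound on the number of traits is needed.

*Proof.* Work in the Hilbert space obtained from $\|\cdot\|_+$ by quotienting and completing. Fix $t$. For each $x\in X$, solve the backward equation

$$\partial_s\phi_s(x)=-\begin{pmatrix}r-\alpha\bar a_s&p\,\alpha\bar a_s\\ \sigma&-\kappa-\sigma\end{pmatrix}(x)\ \phi_s(x),\qquad \phi_t(x)=\binom{\delta_x}{0}.$$

The matrix is the mean matrix of [1], with time-dependent pressure. Both components of $\phi_s(x)$ have norm at most $Ce^{C(t-s)}$.

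Let $Y_s=\int\phi_s^1\,da_s+\int\phi_s^2\,dq_s$. The same expression along $(\bar a,\bar q)$ is constant in $s$. Thus $Y_0=\bar a_t$ and $Y_t=a_t$. The drift of $Y$ is

$$\int(\alpha a_s-\alpha\bar a_s)(p\phi_s^2-\phi_s^1)\,da_s+u\int b\,(M\phi_s^1-\phi_s^1)\,da_s.$$

Before $\zeta$, by (1), its norm is at most $Ce^{C(t-s)}(\|a_s-\bar a_s\|_++u)$. The martingale part, stopped at $\zeta$, has second moment at most $Ce^{2Ct}/K$. Hence $G(t)=\mathbb E[\|a_t-\bar a_t\|_+;\,t<\zeta]$ satisfies

$$G(t)\le C\nu e^{Ct}+C\int_0^te^{C(t-s)}G(s)\,ds.$$

Gronwall's inequality gives $G(t)\le C\nu e^{C't}$. Choose $\gamma$ so that $G\le C\nu^{3/4}$ on $[0,3h]$.

Take a grid of mesh $\nu^{1/2}$. The expected errors at its points sum to $O(h\nu^{1/4})\to0$. The number of jumps in each grid interval is dominated by a Poisson variable of mean $CK\nu^{1/2}\ge K^{3/4}$. Whp all these numbers are at most twice that mean. Both paths then vary by $O(\nu^{1/2})$ between grid points. ∎

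**Lemma 6 (few traits, very long times).** Fix $n$ and $t_K=e^{o(K)}$. Consider times before $t_K\wedge\zeta$ at which the number of initial traits plus the number of mutations so far is at most $n$.

**(a)** Fix $H,\eta>0$. Whp, simultaneously for all $s$, the process on $[s,s+H]$ is within $\eta$ in total variation of the solution of (3) started from its state at time $s$.

**(b)** For every $\eta>0$ there is $H=H(n,\eta)$ such that whp $E(a_t)\ge E(a_s)-\eta$ whenever $t\ge s+H$.

*Proof.* **(a)** Give each initial trait and each new mutant lineage its own pair of coordinates. These $2n$ coordinates satisfy the integral form of (3) up to three errors: martingales covered by (F), at most $n$ founding jumps of size $1/K$, and a drift $O(u)$. The vector field is Lipschitz on $\mathcal D$, uniformly in the traits. Apply Gronwall's inequality pathwise.

**(b)** We argue pathwise on the event in (a). As $I$ ranges over subsets of the traits that appear, $e(I)$ takes at most $2^n$ values. Put $\delta=2^{-n-3}\eta$. Given $s$, choose a level

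$$\ell\in[E(a_s)-\eta,\ E(a_s)]$$

at distance at least $\delta$ from all those values.

Consider a solution of (3) in $\mathcal D$ on these traits, with $E(\bar a_0)\ge\ell$. Let $I$ be the set of traits with initial active mass at least $\theta$. If $\theta=\theta(n,\eta)$ is small enough, then

$$e(I)\ge E(\bar a_0|_I)\ge\ell-Cn\theta>\ell-\delta.$$

By the choice of $\ell$, it follows that $e(I)\ge\ell+\delta$. Apply (8) with $z=a^I$ and $\Lambda=R/\theta$. We get $E(\bar a_t)\ge\ell+\delta/2$ for all $t\ge H$, where $H$ depends only on $n$ and $\eta$.

Now use (a) on windows of length $2H$, with energy error at most $\delta/2$. It shows that $E(a_{s'})\ge\ell$ implies $E(a_t)\ge\ell$ for all $t\in[s'+H,s'+2H]$. Apply this with $s'=s,\ s+H,\ s+2H,\dots$ ∎

The next lemma extends the invasion criterion of [1] to a random, varying environment.

**Lemma 7 (a set cannot stay invadable).** For $\varepsilon_1>0$ there are $\chi,\theta_0,c>0$ with the following property. Let $U$ be a Borel set initially carrying $N_U$ individuals. For large $K$, $0<\theta\le\theta_0$ and $t\ge1$,

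$$\mathbb P\big(t<\zeta,\ f_{a_s}\ge\varepsilon_1\text{ on }U\text{ for all }s\le t\big)\le\exp\big(-c\theta(N_U+KuM_U)+CK\theta e^{-\chi t}\big).$$

*Proof.* For small $\delta$, set

$$Z=K\Big(a(U)+(1-\delta)\int_U\frac{\sigma}{\kappa+\sigma}\,dq\Big).$$

Events other than mutant births give $Z$ the drift

$$K\int_U\Big(\frac{\omega f_a-\delta p\sigma\,\alpha a}{\kappa+\sigma}-ub\Big)da+K\delta\int_U\sigma\,dq.\tag{9}$$

Choose $\delta>0$ small in terms of $\varepsilon_1$. While $f_a\ge\varepsilon_1$ on $U$, this drift is at least $2\chi Z$ for some $\chi>0$. These events change $Z$ by at most one, at total rate at most $CZ$. Mutant births never decrease $Z$, and they increase it by one at rate at least $cKuM_U$.

Put $\theta_s=\theta e^{-\chi s}$. The drift of $e^{-\theta_sZ_s}$ is at most

$$e^{-\theta_sZ_s}\big(-\chi\theta_sZ_s+C\theta_s^2Z_s-c\theta_sKuM_U\big).$$

With $\theta_0=\min(1,\chi/C)$, it follows that

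$$\exp\Big(-\theta_sZ_s+cKuM_U\int_0^s\theta_{s'}\,ds'\Big)$$

is a supermartingale until $\zeta$ or until the fitness condition fails. Apply optional stopping, using $Z_0\ge cN_U$ and $Z_t\le CK$. ∎

## 4. Proof of Theorem 1

Write $\tau=\tau_K$. Then $h\to\infty$, $h\le\tau$ and $\tau=e^{o(K)}$. We split the values of $K$ into two cases.

- **Case I: $Ku\log(1/u)\ge1$.** For large $K$ this forces $u\ge K^{-2}$, so $\nu\le2u^{1/4}$. Hence $\tau\le2\log(1/u)\le Ch$.
- **Case II: $Ku\log(1/u)<1$.** Then $Ku\tau\le2$. The expected number of mutations before $T\tau\wedge\zeta$ is at most $CT$.

We first show that energy is not lost, and then that it cannot stall below its maximum.

**Proposition 8.** Fix $T,\eta>0$. Whp, $E(a_t)\ge E(a_s)-\eta$ for all $0\le s\le t\le T\tau$ with $t-s\ge\tau$.

*Proof.* By Lemma 4 we may disregard $\zeta$.

In Case I, apply Lemma 5 at the boundedly many times $jh\le T\tau$. Any interval $[s,t]$ of length between $h$ and $2h$ lies in one of the resulting windows. Apply (8) to the approximating solution from time $s$, with $z=\bar a_s$. This gives $E(a_t)\ge E(a_s)-o(1)$, uniformly in such pairs. Any interval in the statement splits into boundedly many such intervals.

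In Case II, apply Lemma 6(b), and note that $\tau\ge H$ for large $K$. The probability of exceeding the bound $n$ in that lemma is $O(1/n)$, uniformly in $K$. Let $K\to\infty$ and then $n\to\infty$. ∎

Given $\varepsilon,\eta>0$, call a time interval *stalled* if it ends before $\zeta$, if $\Delta(a_t)>\varepsilon$ throughout it, and if the oscillation of $E(a_t)$ on it is less than $\eta$.

**Proposition 9.** For each $\varepsilon>0$ there are $L\ge1$ and $\eta,\beta>0$ such that, for large $K$ and every initial state in $\mathcal D$,

$$\mathbb P\big([0,L\tau]\text{ is stalled}\big)\le1-\beta.$$

*Proof.*

**Step 1: choices.** Let $a^*=a^X$ and $\varepsilon_1=\varepsilon/(8\langle a^*,1\rangle)$. The functions $f_a$ with $|a|\le R$ are equicontinuous. Cover $X$ by finitely many nonempty open sets on each of which all these functions oscillate by at most $\varepsilon_1$.

Take $\chi,\theta_0$ from Lemma 7. Fix an integer $N\ge3/(\chi\gamma)$ and put $L=N+2$. We choose $\eta$ last.

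If $Ku\ge1$, put $S=0$ and $a_{S-}=a_0$. Otherwise let $S$ be the first mutation time. Let $U$ be the first member of the cover that maximizes $\inf_Uf_{a_{S-}}$.

If $Ku\ge1$, let $A$ be the sure event. Otherwise let $A$ be the event that $S\le\tau$, $S<\zeta$, and the mutant's trait lies in $U$. Before $\zeta$ the mutation rate is at least $cKu\ge c/\tau$. Moreover, $M_U$ is bounded below over the finite cover. Hence

$$\mathbb P\big(A\cup\{\zeta\le\tau\}\big)\ge\beta_1>0.\tag{10}$$

Condition on the history up to $S$, on the event $A$. Apply Lemma 5 at the times $S+jh$, $0\le j<N$. In Steps 2 and 3, suppose these approximations hold and that $[0,L\tau]$ is stalled.

**Step 2: the population barely moves.** Let $s\in[S+jh,S+(j+1)h]$. Apply (8) to the $j$th approximating solution between times $s$ and $S+(j+2)h$, with $z=\bar a_s$. This gives

$$\frac1{4h}\int_{S+(j+1)h}^{S+(j+2)h}\|\bar a_t-\bar a_s\|^2dt\le\eta+o(1).$$

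For two such times $s,s'$, the triangle inequality in $L^2$ gives $\|\bar a_s-\bar a_{s'}\|\le4\sqrt\eta+o(1)$. Summing over the windows,

$$\sup_{0\le t\le Nh}\|a_{S+t}-a_S\|\le4N\sqrt\eta+o(1).\tag{11}$$

**Step 3: $U$ stays invadable.** Apply (8) on $[S,S+h]$ with $z=(1-\sqrt\eta)a_S$. By (1),

$$\eta+o(1)\ \ge\ E(z)-E(a_S)=-\sqrt\eta\,\langle a_S,f_{a_S}\rangle-\tfrac\eta2\|a_S\|^2.$$

Thus $-\langle a_S,f_{a_S}\rangle\le C\sqrt\eta+o(1)$. By (1) again,

$$\varepsilon<\Delta(a_S)\le\langle a^*-a_S,f_{a_S}\rangle\le\langle a^*,f_{a_S}\rangle+C\sqrt\eta+o(1).$$

For small $\eta$ and large $K$, this yields $\max f_{a_{S-}}\ge4\varepsilon_1$. Hence $f_{a_{S-}}\ge3\varepsilon_1$ on $U$. Decreasing $\eta$ if necessary, (1) and (11) imply

$$f_{a_t}\ge\varepsilon_1\text{ on }U\qquad\text{for all }t\in[S,S+Nh].\tag{12}$$

**Step 4: this has probability bounded away from one.** Apply Lemma 7 at time $S$, with $t=Nh$ and $\theta=\theta_0\min(1,1/(Ku))$.

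If $Ku<1$, then $N_U\ge1$ on $A$. So in both cases $\theta(N_U+KuM_U)$ is bounded below by a positive constant. Also,

$$K\theta e^{-\chi Nh}\le\min(K,1/u)\,\nu^3\le4\nu\to0.$$

Therefore, on $A$, the conditional probability of stalling is at most $1-\beta_2$ for some $\beta_2>0$ and all large $K$. Stalling is impossible on $\{\zeta\le\tau\}$. By (10), we may take $\beta=\beta_1\beta_2$. ∎

**Proof of Theorem 1(a).** We may assume $T$ is large. Put $n=\lfloor(T-1)/L\rfloor$ and consider the blocks

$$B_j=[jL\tau,(j+1)L\tau],\qquad0\le j<n.$$

By Proposition 9 and the Markov property, the number of blocks that are not stalled stochastically dominates a $\operatorname{Bin}(n,\beta)$ variable.

Whp $\zeta>T'\tau$, and Proposition 8 holds up to $T'\tau$ with error $\min(\varepsilon,1/n)$. On this event,

$$\inf_{B_{j+2}}E\ge\sup_{B_j}E-1/n.$$

Telescope separately over even and odd $j$. The oscillations of $E$ on the blocks then sum to at most $C_0:=4\sup_{\mathcal D}|E|+2$. So at most $C_0/\eta$ blocks have oscillation at least $\eta$.

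If more than $C_0/\eta$ blocks are not stalled, it follows that $\Delta(a_s)\le\varepsilon$ for some $s\le(T-1)\tau$. Proposition 8 then gives $\Delta(a_t)\le2\varepsilon$ throughout $[T\tau,T'\tau]$.

The limiting failure probability is therefore at most

$$\mathbb P\big(\operatorname{Bin}(n,\beta)\le C_0/\eta\big)\le C_\varepsilon e^{-c_\varepsilon T}.$$

Replace $\varepsilon$ by $\varepsilon/2$. ∎

**Proof of Theorem 1(b).** In Case II, with probability at least $1-CT-o(1)$ there is no mutation by time $T\tau$. On that event $E(a_t)\le e(I)$ throughout.

In Case I, let $W_t$ be the total mass of all individuals born outside $I$ by time $t\wedge\zeta$. Its drift is at most $\bar bW_t+Cu$, where $\bar b=\max b$. Hence

$$\mathbb EW_{T\tau}\le Cue^{\bar bT\tau}\le Cu^{1-2\bar bT}.$$

For $T<1/(2\bar b)$ this tends to zero, so $\sup_{t\le T\tau}E(a_t)\le e(I)+o(1)$ in probability. For larger $T$ the claim is trivial after increasing $C$. ∎

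## 5. Proof of Theorem 3

Choose $g_K$ with $\log K\ll g_K\ll1/(Ku)$, and put $t_K=1/u=e^{o(K)}$. Constants in this section may depend on the finite trait set under discussion.

Call a sequence of states *settled at $I$* if the states are supported on $I$ and converge to $(a^I,q^I)$. The drift bounds of Section 2 put every nonzero equilibrium in the interior of $\mathcal D_{R/2}$. So Lemma 4 applies to settled states.

In Steps 1 and 2 we switch mutations off.

**Step 1: relaxation.** Suppose the state is supported on a finite set $J$, and every trait of $J$ has active mass at least $\theta>0$.

By (8) with $z=a^J$ and Lemma 6(a), the energy comes arbitrarily close to $e(J)$ in bounded time. By Lemma 6(b), it then stays close. Using (2) and strict definiteness, for each $\eta>0$ there is $H$ such that whp

$$|a_t-a^J|\le\eta\qquad(H\le t\le t_K).$$

Lemma 6(a) and the linear equation for $q$ give the corresponding statement for $q_t-q^J$. In particular, a settled population stays within $o(1)$ of its equilibrium on $[0,t_K]$, in probability.

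Suppose $x\in J$ and $f_{a^J}(x)<0$. Use (9) with $U=\{x\}$ and a small negative $\delta$. Near $a^J$, the drift of $Z$ is at most $-cZ$. Thus $e^{ct}Z_t$ is a supermartingale there, and whp trait $x$ dies out within time $C\log K$.

**Step 2: one mutant.** Add one active individual of trait $y$ to a population settled at a coexisting set $I$. If $y\in I$, the population remains settled and $P(y,I)=0$. So assume $y\notin I$.

By Lemma 6(a), on bounded time intervals the pressure on $y$ converges to $\alpha a^I(y)$. The mutant family therefore converges on such intervals to the two-type branching process with this constant pressure.

Deleting dormant periods does not change whether that process survives. It leaves a birth–death process with birth rate $b(y)$ and death rate

$$\mu(y)+\frac{\omega(y)}{\kappa(y)+\sigma(y)}\,\alpha a^I(y).$$

Its survival probability is $P(y,I)$, and on survival the two-type process tends to infinity. Early extinction leaves the population settled at $I$.

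Now suppose $f_{a^I}(y)>0$ and that $y$ satisfies the conclusion of (N). Let $S$ be the first time the active mass of $y$ reaches $\theta$. By both parts of Lemma 6,

$$\inf_{t\le g_K}E(a_t)\ge e(I)-o(1)$$

in probability. For $t\le S\wedge g_K$, it follows that $E(a_t|_I)\ge e(I)-C\theta-o(1)$. By (2),

$$|a_t-a^I|\le C\sqrt\theta+o(1).$$

Fix $\theta$ so small that this bound keeps every resident above half its equilibrium active mass and gives $f_{a_t}(y)\ge\frac12f_{a^I}(y)$.

Apply Lemma 7 with $U=\{y\}$ at a fixed time $t_0$. The probability that there are at least $n$ mutants at $t_0$, but $S>t_0+C\log K$, is at most $e^{-cn}+o(1)$. Let $K\to\infty$, then $t_0\to\infty$, then $n\to\infty$. We obtain

$$\liminf_K\mathbb P(S\le g_K/2)\ge P(y,I).$$

At time $S$, Step 1 applies with $J=I\cup\{y\}$. By (N), every trait outside $\operatorname{supp}a^J$ dies out.

At time $g_K$, the population is therefore settled at $\operatorname{supp}a^J$ with limiting probability at least $P(y,I)$. It is settled at $I$ with limiting probability at least $1-P(y,I)$. The outcomes are distinct because $f_{a^I}(y)>0$ forces $y\in\operatorname{supp}a^J$. So both bounds are equalities.

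**Step 3: successive mutations.** Restore mutations. The process agrees with the mutation-free one until the next mutation. From a state settled at $I$, Step 1 shows that the mutation intensity is

$$(1+o(1))\,Ku\int b(x)M(x,dy)\,a^I(dx).$$

Hence the rescaled waiting time and the mutant trait converge jointly in total variation to the first point of the corresponding Poisson process. Whp no further mutation occurs in the next $g_K$ time units, so Step 2 determines the outcome.

The strong Markov property and dominated convergence give convergence of any fixed number of successive steps. No continuity in $y$ is needed, because the trait laws converge in total variation. The limiting rates are bounded and $Kug_K\to0$. Convergence of the finite-dimensional distributions follows.

**Step 4: condition (N) for Gaussian kernels.** Put $\varrho=\pi\rho$. Fix a coexisting set $I$, a trait $x\in I$, and $J\subset I\setminus\{x\}$. In matrix notation, define

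$$F(y)=\varrho(y)-k(y,J)k(J,J)^{-1}\varrho(J),$$

$$k_J(y,y')=k(y,y')-k(y,J)k(J,J)^{-1}k(J,y').$$

The subtracted terms are zero if $J$ is empty.

Suppose $a=a^{I\cup\{y\}}$ has support $J\cup\{y\}$ and $f_a(x)=0$. Eliminating the masses on $J$ gives $\pi f_a=F-k_J(\cdot,y)\,a(\{y\})$. Evaluating at $x$ and $y$, we get

$$F(x)\,k_J(y,y)=k_J(x,y)\,F(y).\tag{13}$$

Both sides are real-analytic in $y$. If (13) holds on a set of positive Lebesgue measure, it holds on all of $\mathbb R^D$.

As $|y|\to\infty$, $k_J(y,y)$ tends to a positive constant, $k_J(x,y)\to0$, and $F$ stays bounded. Hence $F(x)=0$. Since $k_J(x,x)>0$, (13) now forces $F$ to vanish near $x$, and therefore everywhere.

The vector $k(J,J)^{-1}\varrho(J)$, extended by zero, then solves $k(I,I)z=\varrho(I)$. The unique solution of this system is $a^I$, which has positive mass at $x$. This is a contradiction.

So (13) holds only on a null set. There are finitely many pairs $(x,J)$, which proves (N). ∎

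## 6. Scope

Some structural hypothesis is needed in Theorem 1. Cyclic competition can make rare mutants replace one another indefinitely, and indefinite symmetric kernels can trap the population at a local maximum of $E$. The assumption on $M$ excludes traps behind fitness valleys. Mutation steps that shrink with $K$ are not treated here.
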